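\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Short Proof That Permutation CSPs Parameterized Above Average Have Kernels with Linearly Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Permutation-CSP, each constraint restricts the relative order of a few variables, and we look for a linear ordering that satisfies as many constraints as possible. Gutin, van Iersel, Mnich and Yeo showed that, for every ternary Permutation-CSP, deciding whether the average can be exceeded by $k$ admits a kernel with $O(k^2)$ variables. We give a short, self-contained proof that needs no moment estimates, no hypercontractivity and no case analysis. It works for every fixed arity and yields $O(k)$ variables.
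\end{abstract}

\section{Introduction}\label{sec:intro}

When a random solution of a maximization problem already has a large value, the natural parameter is the amount $k$ by which this value is to be exceeded. Parameterizations above a guarantee go back to Mahajan and Raman \cite{MR} and were studied systematically by Mahajan, Raman and Sikdar \cite{MRS}; see \cite{GY} for a survey. For problems on linear orderings, quadratic kernels above average were first found for {\sc Acyclic Subdigraph} \cite{GKSY} and {\sc Betweenness} \cite{GKMY}.

Both problems are \emph{Permutation Constraint Satisfaction Problems (CSPs)}. Such a problem is given by an arity $r$ and a set $\Pi\subseteq\mathcal S_r$ of permitted orders, and its above-average version is denoted by $\Pi$-AA. The main theorem of Gutin, van Iersel, Mnich and Yeo \cite{GIMY} states that for $r=3$ every $\Pi$-AA has a kernel with $O(k^2)$ variables. Their proof splits {\sc Linear Ordering} into {\sc Betweenness} and {\sc Acyclic Subdigraph}, computes second moments, and applies the Hypercontractive Inequality and a fourth-moment lemma. It then returns to the given $\Pi$ by gadgets, treating eleven problems in turn.

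Two later proofs are closely related. Kim and Williams \cite{KW} obtained bikernels with $O(k)$ variables for $r=3$, using further reduction rules and a passage through bucket orderings to linear equations over $\mathbb F_2$. Makarychev, Makarychev and Zhou \cite{MMZ} obtained $O(k^2)$ variables for every arity, by analyzing the Efron--Stein decomposition of the objective function and proving a new hypercontractive inequality for it. Their output is an instance of a general ordering CSP, not necessarily one with the given $\Pi$.

We prove that for every fixed $r$ and every $\Pi\subseteq\mathcal S_r$, the problem $\Pi$-AA has a kernel with $O(k)$ variables (Theorem~\ref{thm:main}). The case $r=3$ contains the theorem of \cite{GIMY}. For $r\ge4$ we know of no earlier linear bound. The proof consists of four short lemmas and uses nothing beyond the Fourier expansion of a function on $\{-1,1\}^n$.

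As in \cite{MMZ}, we show that an objective function that depends on many variables must rise far above its average. The earlier proofs spend most of their effort on controlling cancellations between constraints. We avoid this by offering each variable \emph{two random positions}. Choosing between the positions is a Boolean problem, described by a polynomial of degree at most $r$. Among the monomials that can appear in it, take a maximal one. Its coefficient depends only on the order of at most $2r$ positions, so it is nonzero with probability at least $1/(2r)!$. Hence many variables occur in the polynomial, and a simple argument of Crowston et al.\ \cite{CFG} shows that its maximum is large. If instead the objective function depends on few variables, then a single substitution, the same for all $\Pi$, replaces all the others by $r$ new variables.

Some ingredients are borrowed. Boolean polynomials were used for orderings in \cite{GKMY,GIMY,KW}, where they come from a fixed number of buckets. Choosing between two independent samples is a form of the standard symmetrization technique (see \cite[Chapter~10]{OD}). A factorial lower bound on the probability of a favorable local order is used in \cite{Mak} for instances in which each variable has boundedly many occurrences. The substitution is justified by polarization of a homogeneous polynomial.

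The theorem of \cite{GIMY} bounds only the number of variables, but the kernels constructed there also have polynomial size. A separate lemma gives our kernels this property too (Theorem~\ref{thm:poly}). The degree of our polynomial is larger, and we do not recover the intermediate result of \cite{GIMY} that $O(k^2)$ constraints suffice for {\sc Linear Ordering-AA}.

Sections~\ref{sec:basics} and~\ref{sec:csp} contain the definitions, and Section~\ref{sec:tool} the lemma on Boolean polynomials. In Section~\ref{sec:double} we bound the number of variables that matter, and in Section~\ref{sec:kernel} we complete the proof of the main theorem. Section~\ref{sec:size} deals with polynomial size, and Section~\ref{sec:further} lists two questions.

\section{Basics on Kernelization}\label{sec:basics}

We use the same notion of kernel as \cite{GIMY}. A \emph{kernelization} of a parameterized problem is a polynomial-time algorithm that turns an instance $(I,k)$ into an equivalent instance $(I',k')$ of the same problem, the \emph{kernel}, such that $k'$ and the length of $I'$ are bounded by functions of $k$. If the output may belong to another problem, it is called a \emph{bikernel}. When we say that a kernelization answers ``yes'' or ``no'', we mean that it outputs a fixed trivial instance with that answer.

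\section{Permutation CSPs and Their Deviation}\label{sec:csp}

Fix $r\ge2$ and a subset $\Pi$ of the symmetric group $\mathcal S_r$, and put $\rho=|\Pi|/r!$ and $[r]=\{1,\dots,r\}$. All hidden constants depend only on $r$.

A \emph{constraint} over a finite set $V$ of variables is an $r$-tuple $(v_1,\dots,v_r)$ of distinct elements of $V$. A linear ordering $\alpha$ of $V$ \emph{satisfies} it if, for some $\pi\in\Pi$, the variables $v_{\pi(1)},\dots,v_{\pi(r)}$ appear in $\alpha$ in this order. For a multiset $\C$ of constraints, define the \emph{deviations}
\begin{align*}
\dev(V,\C,\alpha)&=(\text{number of constraints of $\C$ satisfied by $\alpha$})-\rho|\C|,\\
\dev(V,\C)&=\max_\alpha\dev(V,\C,\alpha).
\end{align*}

\noindent\begin{tabular}{lp{0.78\textwidth}}
\multicolumn{2}{l}{{\sc $\Pi$-Above Average ($\Pi$-AA)}}\\
\textit{Input:} & Variables $V$, a multiset $\C$ of constraints, an integer $k\ge0$.\\
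\textit{Parameter:} & $k$.\\
\textit{Question:} & Is $\dev(V,\C)\ge k$?
\end{tabular}
\medskip

A uniformly random ordering satisfies each constraint with probability $\rho$, so its expected deviation is $0$.

To \emph{move} an element of an ordering is to delete it and reinsert it anywhere. If two orderings of a set agree on a subset $A$, then we can pass from one to the other by moving only elements outside $A$. Indeed, moving these elements to the end in a fixed order makes the two orderings equal.

\section{A Tool from Harmonic Analysis}\label{sec:tool}

For $S\subseteq V$ and $x\in\{-1,1\}^V$, let $\chi_S(x)=\prod_{v\in S}x_v$. Then $\chi_S\chi_T=\chi_{S\triangle T}$, where $\triangle$ denotes symmetric difference. Every function $q:\{-1,1\}^V\to\mathbb R$ has a unique expansion $q=\sum_S\hat q(S)\chi_S$, and $\hat q(S)=\E[q\chi_S]$ for uniformly random $x$. The \emph{degree} of $q$ is the largest size of a set $S$ with $\hat q(S)\ne0$. A variable \emph{occurs} in $q$ if it lies in such a set.

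The following is a variant of a bound of Crowston et al.\ \cite{CFG}. The choice of $S_1,\dots,S_t$ in the proof is their sum-free set argument, and $\mu$ is a Riesz product.

\begin{lemma}\label{lem:cube}
Let $q$ have degree at most $r$, and let $N$ variables occur in $q$. Suppose that $|\hat q(S)|\ge\gamma>0$ whenever $S\neq\emptyset$ and $\hat q(S)\ne0$. Then
\[
\max_x q(x)\ge\hat q(\emptyset)+\frac{\gamma N}{2r}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of nonempty sets $S$ with $\hat q(S)\ne0$. The symmetric difference of a uniformly random subfamily of $\mathcal F$ contains each of the $N$ variables with probability $1/2$. So some such symmetric difference $U$ has $|U|\ge N/2$. Write $U=S_1\triangle\cdots\triangle S_t$ with all $S_i\in\mathcal F$ and $t$ as small as possible. Then $t\ge N/(2r)$.

For $I\subseteq\{1,\dots,t\}$, let $S_I$ be the symmetric difference of the sets $S_i$ with $i\in I$. If $|I|\ge2$, then $S_I$ is neither empty nor in $\mathcal F$, since otherwise the expression for $U$ could be shortened. Let $s_i$ be the sign of $\hat q(S_i)$, and put
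\[
\mu=\prod_{i=1}^t(1+s_i\chi_{S_i})=\sum_I\Big(\prod_{i\in I}s_i\Big)\chi_{S_I}.
\]
The product shows that $\mu\ge0$. The sum shows that $\E[\mu]=1$ and that the terms with $|I|\ge2$ contribute nothing to $\E[\mu q]$. Therefore
\[
\max_x q(x)\ge\E[\mu q]=\hat q(\emptyset)+\sum_{i=1}^t|\hat q(S_i)|\ge\hat q(\emptyset)+\gamma t.\qedhere
\]
\end{proof}

\section{Double Orderings and Active Variables}\label{sec:double}

Fix $(V,\C)$, and give each variable $v$ two \emph{copies}, $(v,-1)$ and $(v,1)$. A \emph{double ordering} is a linear ordering $\beta$ of all $2|V|$ copies. A vector $x\in\{-1,1\}^V$ selects the copy $(v,x_v)$ of each $v$, and the order of the selected copies in $\beta$ defines an ordering $\beta_x$ of $V$. Put
\[
q_\beta(x)=\dev(V,\C,\beta_x).
\]

Apart from the constant $-\rho|\C|$, this function is a sum of $|\C|$ functions, each with values in $\{0,1\}$ and depending on at most $r$ coordinates. Hence $q_\beta$ has degree at most $r$, its expansion can be computed in polynomial time, and $\hat q_\beta(S)$ is an integer multiple of $2^{-r}$ for $S\ne\emptyset$. If $\beta$ is uniformly random, then so is $\beta_x$ for every fixed $x$. Thus
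\begin{equation}\label{eq:mean}
\E_\beta[\hat q_\beta(\emptyset)]=\E_x\E_\beta[\dev(V,\C,\beta_x)]=0.
\end{equation}

Call a nonempty set $S\subseteq V$ \emph{active} if $\hat q_\beta(S)\ne0$ for at least one $\beta$. Active sets have at most $r$ elements. Let $R$ be their union, and call its elements the \emph{active variables}. Clearly, $R$ is also the union of the inclusion-maximal active sets. The next lemma is the key to the proof.

\begin{lemma}\label{lem:local}
If $S$ is a maximal active set, then $\hat q_\beta(S)$ depends only on the order in $\beta$ of the $2|S|$ copies of the variables of $S$.
\end{lemma}

\begin{proof}
It is enough to show that $\hat q_\beta(S)=\hat q_{\beta'}(S)$ when $\beta'$ arises from $\beta$ by moving one copy $(w,-e)$, where $w\notin S$ and $e\in\{-1,1\}$. If $x_w=e$, then this copy is not selected. So $q_\beta$ and $q_{\beta'}$ become the same function after the substitution $x_w=e$. Comparing the coefficients of $\chi_S$ after this substitution gives
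\[
\hat q_\beta(S)+e\,\hat q_\beta(S\cup\{w\})=\hat q_{\beta'}(S)+e\,\hat q_{\beta'}(S\cup\{w\}).
\]
As $S\cup\{w\}$ is not active, the second term on each side is zero.
\end{proof}

Let $\kappa=2^{r+1}\,r\,(2r)!$.

\begin{lemma}\label{lem:active}
The set $R$ of active variables has the following properties.
\begin{enumerate}
\item[(i)] $\dev(V,\C,\alpha)$ depends only on the restriction of $\alpha$ to $R$.
\item[(ii)] $R$ can be found in polynomial time.
\item[(iii)] $\dev(V,\C)\ge|R|/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha'$ arise from $\alpha$ by moving a variable $w\notin R$. Form $\beta$ by putting the copies of $w$ at its old and new positions, and the two copies of every other variable side by side at the position of that variable. Then $\alpha=\beta_x$ and $\alpha'=\beta_{x'}$ for vectors $x,x'$ that differ only at $w$. Since $w$ does not occur in $q_\beta$, the two deviations are equal.

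(ii) For each nonempty set $S$ of at most $r$ variables and each ordering of their copies, extend this ordering arbitrarily to a double ordering $\beta$, and record $S$ if $\hat q_\beta(S)\ne0$. Every recorded set is active, and by Lemma~\ref{lem:local} every maximal active set is recorded. So $R$ is the union of the recorded sets.

(iii) Choose $\beta$ uniformly at random, and let $N_\beta$ be the number of variables that occur in $q_\beta$. Each $v\in R$ lies in a maximal active set $S$. By Lemma~\ref{lem:local}, at least one of the $(2|S|)!$ equally likely orders of the copies of $S$ forces $\hat q_\beta(S)\ne0$. Thus $v$ occurs in $q_\beta$ with probability at least $1/(2r)!$, and $\E[N_\beta]\ge|R|/(2r)!$. For every $\beta$, Lemma~\ref{lem:cube} with $\gamma=2^{-r}$ gives
\[
\dev(V,\C)\ge\max_xq_\beta(x)\ge\hat q_\beta(\emptyset)+\frac{N_\beta}{2^{r+1}r}.
\]
Now take expectations and use (\ref{eq:mean}).
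\end{proof}

\section{Kernels for $\Pi$-AA}\label{sec:kernel}

It remains to remove the variables of $W=V\setminus R$ without leaving the problem $\Pi$-AA. Let $Z=\{z_1,\dots,z_r\}$ be a set of new variables. For a constraint $c=(v_1,\dots,v_r)$ and $\sigma\in\mathcal S_r$, obtain $c^\sigma$ from $c$ by replacing each $v_j\in W$ with $z_{\sigma(j)}$. The entries of $c^\sigma$ are distinct, so $c^\sigma$ is a constraint over $R\cup Z$. Let $\C'$ be the multiset of all $r!\,|\C|$ constraints $c^\sigma$, where $c\in\C$ and $\sigma\in\mathcal S_r$.

\begin{lemma}\label{lem:subst}
We have $\dev(R\cup Z,\C')=r!\cdot\dev(V,\C)$.
\end{lemma}

\begin{proof}
Fix an ordering $\alpha$ of $R\cup Z$ and an auxiliary ordering of $W$. For a map $g:W\to[r]$, obtain an ordering $\alpha_g$ of $V$ from $\alpha$ by replacing each $z_i$ with the \emph{block} $g^{-1}(i)$, listed in the auxiliary order. All the orderings $\alpha_g$ agree on $R$. By Lemma~\ref{lem:active}(i), they all satisfy the same number $s$ of constraints of $\C$.

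For $c=(v_1,\dots,v_r)\in\C$, let $e_c(i_1,\dots,i_r)$ be $1$ if $c$ is satisfied when each $v_j\in W$ is put in block $i_j$, and $0$ otherwise. This value does not depend on the indices $i_j$ with $v_j\in R$. Let $(p_1,\dots,p_r)$ be a probability vector, and put each $w\in W$ independently in block $i$ with probability $p_i$. Computing the expected number of satisfied constraints, we get
\[
\sum_{c\in\C}\ \sum_{i_1,\dots,i_r\in[r]}e_c(i_1,\dots,i_r)\,p_{i_1}\cdots p_{i_r}=s=s\,(p_1+\dots+p_r)^r.
\]
The first and last expressions are homogeneous of degree $r$. They therefore agree on all positive vectors, and so are the same polynomial. Comparing the coefficients of $p_1\cdots p_r$ yields
\[
\sum_{c\in\C}\ \sum_{\sigma\in\mathcal S_r}e_c(\sigma(1),\dots,\sigma(r))=r!\,s.
\]
Here the variables of $c$ in $W$ are put in different blocks, so a term equals $1$ exactly when $\alpha$ satisfies $c^\sigma$. Thus $\alpha$ satisfies $r!\,s$ constraints of $\C'$, and
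\[
\dev(R\cup Z,\C',\alpha)=r!\,(s-\rho|\C|)=r!\cdot\dev(V,\C,\alpha_g).
\]
Every ordering of $R$ is the restriction of some $\alpha$, so by Lemma~\ref{lem:active}(i) the claim follows on taking maxima.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every $r\ge2$ and $\Pi\subseteq\mathcal S_r$, the problem $\Pi$-AA has a kernel with fewer than $\kappa k+r$ variables. In particular, for each ternary Permutation-CSP the above-average problem has a kernel with $O(k)$, and hence $O(k^2)$, variables.
\end{theorem}

\begin{proof}
Given $(V,\C,k)$, compute $R$ by Lemma~\ref{lem:active}(ii). If $|R|\ge\kappa k$, answer ``yes'', as Lemma~\ref{lem:active}(iii) allows. Otherwise construct the instance $(R\cup Z,\C',r!\,k)$ of $\Pi$-AA. It has $n<\kappa k+r$ variables, and by Lemma~\ref{lem:subst} it is equivalent to the input.

Its length is bounded in the standard way. If the length is at least $n!$, then trying all $n!$ orderings takes polynomial time, and we answer ``yes'' or ``no''. Otherwise the length is less than $(\kappa k+r)!$, and we output the instance.
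\end{proof}

\section{Kernels of Polynomial Size}\label{sec:size}

This section is not needed for Theorem~\ref{thm:main}. It replaces the last step of that proof by one that leaves polynomially many constraints. We use the familiar fact that matrices invariant under renaming the variables form an algebra of bounded dimension. Such matrices were applied to other above-average problems by Chen and Zhou \cite{CZ}.

\begin{lemma}\label{lem:size}
Given an instance $(V,\C,k)$ of $\Pi$-AA with $n\ge r$ variables, we can in polynomial time either solve it or find an equivalent instance on $V$ whose parameter and number of constraints are at most $k\,n^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that $1\le k\le|\C|$, as otherwise the answer is clear. Let $T$ be the set of all constraints over $V$. For $c\in T$, let $\varphi_c(\alpha)$ be $1-\rho$ if $\alpha$ satisfies $c$, and $-\rho$ otherwise. For $y\in\mathbb Z^T$, put $f_y=\sum_cy_c\varphi_c$. If $m$ is the vector of multiplicities of $\C$, then $f_m(\alpha)=\dev(V,\C,\alpha)$. Each ordering satisfies exactly $|\Pi|$ of the $r!$ constraints on any $r$ variables, so $\sum_c\varphi_c=0$.

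Let $K=(2r)!$, and define a symmetric matrix $B$ by $B_{cd}=K\,\E[\varphi_c\varphi_d]$ for $c,d\in T$, where $\alpha$ is uniformly random. Both $\rho^2$ and the probability that $c$ and $d$ are simultaneously satisfied are multiples of $1/K$. So the entries of $B$ are integers, of absolute value at most $K$. The matrix is singular because $\sum_c\varphi_c=0$. Since $y^{\top}By=K\,\E[f_y^2]$,
\begin{equation}\label{eq:null}
By=0\quad\text{implies}\quad f_y=0.
\end{equation}
The functions $1\pm\varphi_c$ are nonnegative and have mean $1$, and $\E[f_m]=0$. Hence
\[
\dev(V,\C)\ge\E[(1\pm\varphi_c)f_m]=\pm(Bm)_c/K .
\]
If some entry of $Bm$ has absolute value at least $Kk$, we answer ``yes''. Assume that none does.

The matrix $B$ is invariant under permutations of $V$, and therefore so are its powers. Thus the $(c,d)$-entry of any power depends only on which entries of $c$ coincide with which entries of $d$. It follows that the powers span a space of dimension at most $2^{r^2}$, and this bounds the degree of the minimal polynomial of $B$. That polynomial can be computed by Gaussian elimination. It is monic with integer coefficients, and its roots are simple, include $0$, and have absolute value at most $Kn^r$. Up to sign it therefore equals $t\,(a-t\,h(t))$, where $a$ is a positive integer, $h$ is an integer polynomial of bounded degree, and $a$ and the coefficients of $h$ have absolute value at most $n^{O(1)}$.

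Put $y=h(B)\,Bm$. The entries of $y$ are integers of absolute value at most $k\,n^{O(1)}$. Moreover $B(am-y)=0$, so $f_y=af_m$ by (\ref{eq:null}). Subtract the least entry of $y$ from all its entries; this does not change $f_y$, as $\sum_c\varphi_c=0$. Now $y$ is the vector of multiplicities of a multiset $\C^*$ of at most $k\,n^{O(1)}$ constraints, and $\dev(V,\C^*)=a\cdot\dev(V,\C)$. We output $(V,\C^*,ak)$.
\end{proof}

Applying Lemma~\ref{lem:size} to the instance $(R\cup Z,\C',r!\,k)$ in the proof of Theorem~\ref{thm:main}, we obtain the following.

\begin{theorem}\label{thm:poly}
For every $r\ge2$ and $\Pi\subseteq\mathcal S_r$, the problem $\Pi$-AA has a kernel with $O(k)$ variables whose total size is polynomial in $k$.
\end{theorem}

\section{Further Research}\label{sec:further}

The linear bound in Lemma~\ref{lem:active}(iii) has the right order. If $0<\rho<1$, then $t$ constraints on disjoint sets of variables have at least $t$ active variables and deviation less than $t$. We have made no attempt to optimize $\kappa$. How must it grow with $r$?

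The polynomial in Theorem~\ref{thm:poly} has large degree. Does every $\Pi$-AA have a kernel with $O(k)$ variables and, at the same time, $O(k^2)$ constraints?

\end{document}
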